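\documentclass[12pt]{article}
\usepackage{palatino,geometry,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\var}{\operatorname{var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ul}{\underline u}
\newcommand{\ou}{\overline u}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{A Short Proof of the Lalley--Weyl Theorems\\ on Quadratic Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Quadratic Voting, $N$ agents with independent private values decide
a binary question, and $x$ votes cost $x^2$. Lalley and Weyl proved
that all symmetric equilibria are asymptotically efficient, and they
determined the shape of these equilibria. We give a short,
self-contained proof of their three main theorems. Efficiency follows
from Bessel's inequality and two moment identities, for any bounded,
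non-degenerate value distribution. The shape of the equilibria then
follows with the help of an elementary inequality for nonnegative
functions. No multinomial estimates, Fourier analysis or Edgeworth
expansions are used.
\end{abstract}

\section{Introduction}

Suppose that $N$ people have to settle a yes-or-no question, and that
each of them alone knows how much the answer is worth to her.
\emph{Quadratic Voting} (QV) lets each cast any real number $x$ of
votes at the price $x^2$, and decides according to the total. The
marginal price is linear, so an optimizing agent casts her value times
her \emph{marginal pivotality}, which measures how much she expects a
further vote to move the outcome. If this factor were the same for
everybody, the vote total would have the sign of the total value. But
the factor depends on the agent's own vote, and on the unknown strategy
of the others.

Quadratic prices for public decisions go back to Groves and Ledyard
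\cite{GL} and Hylland and Zeckhauser \cite{HZ}. Weyl \cite{W} and
Goeree and Zhang \cite{GZ} proposed them for binary choices. The
rigorous analysis under incomplete information is due to Lalley and
Weyl \cite{LW}. They proved that the relative welfare loss vanishes as
$N\to\infty$, and they discovered that in an unbalanced population the
equilibrium can be sustained by rare ``extremists'' who try to buy the
election alone. Eguia and Xefteris \cite{EX} treat general cost
functions in a related model. We know of no proof of the theorems of
\cite{LW} other than the original one.

That proof controls the strategy pointwise, through successive
multinomial and anti-concentration estimates, and reaches efficiency at
the end. For values of mean zero it also needs Edgeworth expansions
that are uniform over equilibria. We reverse the order. Efficiency is
proved first, by a mean-square argument that is indifferent to jumps in
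the strategy, and the pointwise description is deduced afterwards.

Two classical tools are used. One is Bessel's inequality for the
projection of Hoeffding \cite{Ho} and H\'ajek \cite{Ha}. Bounds of this
kind on the influence of one agent are familiar in mechanism design
\cite{MP,AS} and for Boolean functions (see \cite{C}); here the bound
is applied to the derivative of the outcome. The other is the
inequality of Glaeser and Malgrange \cite{G}, which replaces a
qualitative lemma of \cite{LW}. Both are proved below. The division of
agents into moderates and extremists, and the deviation and counting
arguments of section~\ref{sec:unbalanced}, are adapted from \cite{LW}.
No result of that paper is assumed.

In summary, this paper provides:

(1) a proof of asymptotic efficiency that needs no density for the
values and no regularity of the equilibrium;

(2) a short derivation from it of the full description of equilibria,
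including the location and size of the extremists' jump.

\section{Statement of Main Results}

\subsection{Model Assumptions}

The values $U_1,\dots,U_N$ are independent copies of a random variable
$U$ with distribution function $F$, mean $\mu$ and variance $\sigma^2$.
The support of $F$ is $[\ul,\ou]$, where $\ul<0<\ou$, and on this
closed interval $F$ has a continuous, positive density $f$. The
\emph{payoff function} $\Psi$ is odd and $C^\infty$, and for some
$\delta>0$,
\[
 \Psi(x)=\sgn(x)\ \text{ if } |x|\ge\delta,
 \qquad \psi(x):=\Psi'(x)>0\ \text{ if } |x|<\delta .
\]
These hypotheses are implied by those of \cite{LW}, where $f$ is also
smooth and the shape of $\psi$ is restricted.

A strategy is a Borel function $v:[\ul,\ou]\to\mathbb R$. The total
value, the vote total, and the vote total without the last agent are
\[
 T=\sum_{i=1}^N U_i,\qquad V=\sum_{i=1}^N v(U_i),\qquad S=V-v(U_N).
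\]
We call $v$ a \emph{Nash equilibrium} if, for every $u$, the vote
$x=v(u)$ maximizes
\begin{equation}\label{eq:payoff}
 uG(x)-x^2,\qquad\text{where } G(x)=E\Psi(S+x).
\end{equation}
Its \emph{expected inefficiency} is
\[
 EI=\frac12-\frac{E[T\Psi(V)]}{2E|T|}.
\]

\subsection{Main Results}

The theorems are numbered as in \cite{LW}. As there, they concern all
sufficiently large $N$, and no constant or threshold depends on the
choice of equilibrium.

\subsubsection{The zero mean case}

\begin{theorem}\label{th:1}
Let $\mu=0$. There are constants $\epsilon_N\to0$ such that every Nash
equilibrium is $C^\infty$ and strictly increasing on $[\ul,\ou]$, and
satisfies
\begin{equation}\label{eq:th1}
 \left|\frac{v(u)}{p_Nu}-1\right|\le\epsilon_N\quad(u\ne0),
 \qquad\text{where }
 p_N=\frac1{2^{1/4}\sqrt\sigma\,\sqrt[4]{\pi(N-1)}} .
\end{equation}
Moreover, $|EV|\le\epsilon_N\sqrt{\var V}$ and $EI<\epsilon_N$.
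\end{theorem}

The statement in \cite{LW} has $2^{3/4}$ in place of $2^{1/4}$. This is
a misprint. The proof there arrives at $v(u)\sim\frac12E\psi(S)\,u$ and
$\sqrt{\pi(N-1)/2}\,\sigma\,(E\psi(S))^2\to2$, which together give
\eqref{eq:th1}.

\subsubsection{The non-zero mean case}

By symmetry we may take $\mu>0$. Put
\[
 h(y)=y+\sqrt{|\ul|\,(1-\Psi(y))},\qquad
 \xi=\max_{|y|\le\delta}h(y)\ \ge\ h(\delta)=\delta .
\]

\begin{theorem}\label{th:2}
Let $\mu>0$. There are constants $\beta>0$ and $\epsilon_N\to0$ such
that every Nash equilibrium satisfies $EI<\epsilon_N$ and
\begin{equation}\label{eq:th2}
 \left|v(u)-\frac{\xi u}{\mu N}\right|<\frac{\epsilon_N}{N}
\end{equation}
for all $u\in[\ul+\beta N^{-2},\ou]$. For each $\epsilon>0$, the
probability $P\{|V-\xi|>\epsilon\}$ tends to $0$ uniformly over
equilibria.
\end{theorem}

The corresponding statement in \cite{LW} excludes a longer interval, of
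length $\beta N^{-3/2}$.

For $|y|\le\delta\le a$,
\begin{equation}\label{eq:sign}
 h(y)-a\quad\text{has the same sign as}\quad
 |\ul|\,(1-\Psi(y))-(a-y)^2 .
\end{equation}
The \emph{Optimization Problem} of \cite{LW} asks for $a>\delta$ such
that the last expression vanishes at one point $y=w$ of
$[-\delta,\delta]$ and is negative at all the others. By
\eqref{eq:sign}, it has a solution, necessarily with $a=\xi$, exactly
when the hypothesis on $h$ in the next theorem holds.

\begin{theorem}\label{th:3}
Let $\mu>0$. Suppose that $\xi>\delta$ and that $h$ has a unique
maximizer $w$ in $[-\delta,\delta]$. Then $\psi(w)>0$, and there are
constants $\epsilon_N\to0$ such that every Nash equilibrium has a point
$u_*$ with the following properties:
\begin{enumerate}
\item[(i)] $v$ jumps at $u_*$;
\item[(ii)] $v$ is $C^\infty$ on $(u_*,\ou]$;
\item[(iii)] inequality \eqref{eq:th2} holds on $(u_*,\ou]$;
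\item[(iv)] $|v(u)+\xi-w|<\epsilon_N$ on $[\ul,u_*)$;
\item[(v)] $|N^2(u_*-\ul)-\zeta|<\epsilon_N$, where
 $\zeta=2\xi/(\mu\,\psi(w)f(\ul))$.
\end{enumerate}
\end{theorem}

\subsection{Two Key Ideas}

\textbf{Consensus in mean square.} An agent's marginal pivotality is
the conditional expectation, given her value, of the single random
variable $W=\psi(V)/2$. One random variable cannot depend strongly on
each of $N$ independent ones. Hence $V$ equals a multiple of $T$, plus
a constant bias, plus a small error. To bound the bias, we multiply
this decomposition by $W$ and by $TW$ and take expectations.

\medskip\noindent
\textbf{No intermediate votes.} The square root of the marginal
pivotality is a Lipschitz function of the agent's vote. Together with
the first-order condition, this forces each vote either to be nearly
proportional to the value or to exceed a fixed threshold. Consensus
makes the second alternative rare.

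\subsection{Plan of the paper}

Sections~\ref{sec:basic}--\ref{sec:efficiency} carry out the first idea
and contain the whole proof of efficiency. Section~\ref{sec:prop}
carries out the second. Theorems~\ref{th:2}--\ref{th:3} are completed
in section~\ref{sec:unbalanced}, and Theorem~\ref{th:1} in
section~\ref{sec:balanced}.

\subsection{Notation}

We work along an arbitrary sequence of equilibria with $N\to\infty$,
and usually suppress the index. An $O(\cdot)$ or $o(\cdot)$ estimate
that holds along every such sequence is uniform over equilibria, since
otherwise we could select a sequence violating it. Write
$M=\max(|\ul|,\ou)$, $T_0=T-N\mu$, $\|X\|_r=(E|X|^r)^{1/r}$, and
\[
 W=\tfrac12\psi(V),\qquad p=EW,\qquad
 g(x)=\tfrac12E\psi(S+x),\qquad q(u)=g(v(u)).
\]
Thus $q(u)$ is the marginal pivotality of an agent with value $u$. All
four quantities lie in $[0,\frac12\|\psi\|_\infty]$. In particular,
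$\|W\|_r=O(p^{1/r})$ for $r\ge1$. By independence and symmetry,
\begin{equation}\label{eq:cond}
 E(W\mid U_i)=q(U_i)\quad\text{for every } i,\qquad Eq(U)=p .
\end{equation}

\section{Nash Equilibria: Basic Properties}\label{sec:basic}

\begin{lemma}\label{lem:basic}
In any Nash equilibrium,
\begin{equation}\label{eq:foc}
 v(u)=u\,q(u)\quad\text{for all } u .
\end{equation}
Furthermore, $p>0$ and $v$ is nondecreasing.
\end{lemma}

\begin{proof}
Since $G'=2g$, equation \eqref{eq:foc} is the first-order condition for
\eqref{eq:payoff}. If $p=0$, then $q(U)=0$ and $V=0$ almost surely,
which gives the contradiction $p=\psi(0)/2>0$.

Let $u<u'$ have votes $x,x'$. Neither type prefers the other's vote,
and adding these two inequalities gives $G(x)\le G(x')$. If $x>x'$, the
nondecreasing function $G$ is therefore constant on $[x',x]$. Then
$g(x)=g(x')=0$, and \eqref{eq:foc} gives $x=x'=0$, a contradiction.
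\end{proof}

By \eqref{eq:foc}, votes are bounded uniformly in $N$.

\section{Consensus Estimates}\label{sec:consensus}

Define the \emph{bias} $d=E[V-pT]$ and the centered \emph{error} $R$ by
\begin{equation}\label{eq:decomp}
 V=pT+d+R .
\end{equation}

\begin{lemma}\label{lem:bessel}
We have $\var q(U)=O(p/N)$, and
\[
 \|R\|_2=O(\sqrt p),\qquad \|RT_0\|_2=O(\sqrt{Np}),\qquad
 \|T_0\|_4=O(\sqrt N).
\]
\end{lemma}

\begin{proof}
Let $Q=\sum_i(q(U_i)-p)$. By \eqref{eq:cond},
$E[QW]=N\var q(U)=EQ^2$. The Cauchy--Schwarz inequality then gives
$\|Q\|_2\le\|W\|_2$, that is,
\[
 N\var q(U)\le EW^2=O(p).
\]
By \eqref{eq:foc}, $V-pT=\sum_iU_i(q(U_i)-p)$. Hence
$ER^2\le NM^2\var q(U)=O(p)$.

If $(X_i,Y_i)$ are i.i.d.\ centered pairs with $|Y_i|\le2M$, then
\begin{align*}
 E\Big[\Big(\sum X_i\Big)^2\Big(\sum Y_i\Big)^2\Big]
 &=NE[X_1^2Y_1^2]+N(N-1)\big(EX_1^2\,EY_1^2+2(E[X_1Y_1])^2\big)\\
 &\le 12M^2N\,E\Big(\sum X_i\Big)^2 .
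\end{align*}
The last two bounds follow on taking $\sum Y_i=T_0$, with $\sum X_i=R$
or $\sum X_i=T_0$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:bias}
The bias satisfies
\begin{enumerate}
\item[(a)] $d=O(N^{1/2}p^{3/4})$;
\item[(b)] $Np\mu+2d=O(1)$;
\item[(c)] $d^2\le\delta^2/4+O(p\sqrt N)$, if $\mu=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:cond} and \eqref{eq:foc},
\begin{equation}\label{eq:TW}
 E[TW]=NE[Uq(U)]=EV=Np\mu+d .
\end{equation}
Thus $|d|=|E[T_0W]|\le\|T_0\|_4\|W\|_{4/3}$, which gives (a).

Multiply \eqref{eq:decomp} by $W$, take expectations, and use
\eqref{eq:TW}:
\[
 p\,(Np\mu+2d)=E[VW]-E[RW].
\]
Since $W=0$ unless $|V|<\delta$, we have $|E[VW]|\le\delta p$. Also
$|E[RW]|\le\|R\|_2\|W\|_2=O(p)$. Dividing by $p$ gives (b).

Now let $\mu=0$, so that $T=T_0$ and $E[TW]=d$. Multiply
\eqref{eq:decomp} by $TW$ and take expectations:
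\[
 d^2=E[(V-pT)\,TW]-E[RTW].
\]
Since $(V-pT)T\le V^2/(4p)$, the first term is at most $\delta^2/4$.
The second is bounded in absolute value by
$\|RT\|_2\|W\|_2=O(p\sqrt N)$.
\end{proof}

\section{Size Constraints and Efficiency}\label{sec:efficiency}

\begin{proposition}\label{prop:effplus}
Let $\mu>0$ and put $a_N=Np\mu$. Then $a_N$ is bounded,
$\|V-a_N\|_2\to0$, $\liminf a_N\ge\delta$, and $EI\to0$.
\end{proposition}

\begin{proof}
Parts (a) and (b) of Proposition~\ref{prop:bias} say that
$d=O(N^{-1/4}a_N^{3/4})$ and $a_N+2d=O(1)$. Hence $a_N$ is bounded,
$p=O(1/N)$, and $d\to0$. It follows that $V-a_N=pT_0+d+R\to0$ in $L^2$.

As $\psi$ is bounded and uniformly continuous,
$\psi(a_N)=E\psi(V)+o(1)=2p+o(1)\to0$. But $a_N>0$ and $\psi>0$ on
$[0,\delta)$, so $\liminf a_N\ge\delta$. Therefore $\Psi(V)\to1$ in
probability. Since $T/N\to\mu$ in probability, bounded convergence
gives $EI\to0$.
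\end{proof}

\begin{proposition}\label{prop:effzero}
Let $\mu=0$ and put $s_N=\sigma p\sqrt N$. Then $d=O(1)$,
$s_N\to\infty$, and $EI\to0$.
\end{proposition}

\begin{proof}
The bias is bounded by Proposition~\ref{prop:bias}(b). If
$s_N\not\to\infty$, pass to a subsequence along which
$s_N\to s<\infty$ and $d\to d_0$. Then $p\to0$, so $R\to0$ in $L^2$. By
\eqref{eq:decomp} and the central limit theorem for $T$, the total $V$
converges in law to $sZ+d_0$, with $Z$ standard normal. Thus
\[
 E\psi(sZ+d_0)=\lim 2p=0 .
\]
Since $\psi>0$ on $(-\delta,\delta)$, this forces $s=0$ and
$|d_0|\ge\delta$. But if $s=0$, Proposition~\ref{prop:bias}(c) gives
$|d_0|\le\delta/2$. Hence $s_N\to\infty$.

If $p|T|\ge\delta+|d|+|R|$, then $\Psi(V)=\sgn T$. So in all cases
$|T|-T\Psi(V)\le2(\delta+|d|+|R|)/p$. Since
$E|T|\sim\sigma\sqrt{2N/\pi}$,
\[
 0\le EI\le\frac{\delta+|d|+E|R|}{p\,E|T|}=O(1/s_N). \qedhere
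\]
\end{proof}

This proves the efficiency assertions of Theorems~\ref{th:1}
and~\ref{th:2}.

\section{Approximate Proportionality}\label{sec:prop}

Let $L=\frac12\|\psi''\|_\infty^{1/2}$, so that $|g''|\le2L^2$. By
Taylor's theorem,
\[
 0\le g(x+t)\le g(x)+g'(x)t+L^2t^2\quad\text{for all } x,t .
\]
The quadratic in $t$ is nonnegative, so $g'(x)^2\le4L^2g(x)$, and hence
$g(x+t)\le(\sqrt{g(x)}+L|t|)^2$. This proves the Glaeser--Malgrange
inequalities
\begin{equation}\label{eq:glaeser}
 |g'|\le2L\sqrt g,\qquad
 \big|\sqrt{g(x)}-\sqrt{g(y)}\big|\le L|x-y| .
\end{equation}
Set
\[
 \Delta=\frac1{4L^2M},\qquad J=\{u:|v(u)|\le\Delta\}.
\]
By Lemma~\ref{lem:basic}, $J$ is an interval containing $0$. Agents
with values in $J$ are \emph{moderates}, and the others are
\emph{extremists}. By \eqref{eq:foc},
\begin{equation}\label{eq:ext}
 q(u)>\Delta/M\quad\text{for } u\notin J .
\end{equation}

\begin{proposition}\label{prop:prop}
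Suppose that $p\to0$. Then $P\{U\notin J\}=O(p/N)$, and $q/p\to1$
uniformly on $J$. For large $N$, the restriction of $v$ to $J$ is
$C^\infty$ with positive derivative.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:ext},
Lemma~\ref{lem:bessel} and Chebyshev's inequality. As $q$ is bounded,
it implies that
\begin{equation}\label{eq:avg}
 E(q(U)\mid U\in J)\sim p .
\end{equation}
Write $g_0=g(0)$. For $u\in J$, equation \eqref{eq:foc} gives
$v(u)^2\le\Delta Mq(u)$, so by \eqref{eq:glaeser},
\[
 \big|\sqrt{q(u)}-\sqrt{g_0}\big|\le L|v(u)|\le\tfrac12\sqrt{q(u)} .
\]
Thus $\frac49g_0\le q\le4g_0$ on $J$. By \eqref{eq:avg}, $g_0$ is
positive for large $N$ and tends to $0$. By \eqref{eq:foc}, $v$ maps
$J$ into $I=[-4Mg_0,4Mg_0]$. Uniformly for $x\in I$, the inequalities
\eqref{eq:glaeser} now give
\[
 g(x)/g_0\to1\qquad\text{and}\qquad xg'(x)=O(g_0^{3/2}).
\]
Hence $q/g_0\to1$ uniformly on $J$, and $g_0\sim p$ by \eqref{eq:avg}.

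Finally, for large $N$ the smooth function $x\mapsto x/g(x)$ has
positive derivative $(g-xg')/g^2$ on $I$. By \eqref{eq:foc}, $v$ agrees
on $J$ with its inverse.
\end{proof}

\section{Unbalanced Populations: Proofs of Theorems 2--3}
\label{sec:unbalanced}

Let $\mu>0$. By Proposition~\ref{prop:effplus}, $p$ has exact order
$1/N$, so Proposition~\ref{prop:prop} applies. Since $E|v(U)|\le Mp$,
we also have $S-a_N\to0$ in $L^1$. Therefore, uniformly in $x$,
\begin{equation}\label{eq:limit}
 G(x)=\Psi(a_N+x)+o(1),\qquad g(x)=\tfrac12\psi(a_N+x)+o(1).
\end{equation}

\subsection{The extremists}

Because $\liminf a_N\ge\delta$, relation \eqref{eq:limit} shows that
$g\to0$ uniformly on $[0,\infty)$. By \eqref{eq:ext}, for large $N$ all
extremists therefore have negative votes, and hence negative values.
Put $u_*=\inf J$. Then $F(u_*)=P\{U\notin J\}=O(N^{-2})$, and since $f$
is bounded away from $0$,
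\begin{equation}\label{eq:J}
 (u_*,\ou]\subset J\subset[u_*,\ou],\qquad u_*-\ul=O(N^{-2}).
\end{equation}

\begin{lemma}\label{lem:count}
If $\liminf a_N>\delta$, then $NE[q(U)\mathbf 1_{\{U\notin J\}}]\sim p$.
In particular, $u_*>\ul$ for large $N$.
\end{lemma}

\begin{proof}
Let $K$ be the number of extremists among the $N$ agents. By
\eqref{eq:cond}, the quantity to be estimated is $E[KW]$. Since
$|K-1|\le\mathbf 1_{\{K=0\}}+K(K-1)$,
\[
 |E[KW]-p|\le\tfrac12\|\psi\|_\infty
 \big(P\{K=0,\ V<\delta\}+E[K(K-1)]\big).
\]
Here $E[K(K-1)]\le N^2F(u_*)^2=O(N^{-2})$. On the event $K=0$,
\[
 |V-a_N-pT_0|=|V-pT|\le NM\sup_J|q-p|=o(1).
\]
So for large $N$ the event $\{K=0,\ V<\delta\}$ implies $|pT_0|>\eta$,
for a fixed $\eta>0$. Its probability is at most
$\eta^{-4}p^4ET_0^4=O(N^{-2})$. Thus $E[KW]=p+O(N^{-2})\sim p$.
\end{proof}

\subsection{The limit of the vote total}

\begin{lemma}\label{lem:xi}
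We have $a_N\to\xi$. For any choice of values $u_N\notin J$, every
limit point $y$ of $a_N+v(u_N)$ satisfies $|y|<\delta$ and $h(y)=\xi$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $a_N\to a\ge\delta$. By
\eqref{eq:J} there are moderate values tending to $\ul$. Their votes
tend to $0$, so by \eqref{eq:limit} their payoffs tend to $\ul$. The
vote $y-a$ would give them the limiting payoff $\ul\Psi(y)-(a-y)^2$,
which can be no larger. Hence $|\ul|(1-\Psi(y))\le(a-y)^2$ for every
$y$, and $a\ge\xi$ by \eqref{eq:sign}.

Now suppose that $u_N\notin J$ and $a_N+v(u_N)\to y$ along a further
subsequence. By \eqref{eq:ext} and \eqref{eq:limit}, $\psi(y)>0$, so
$|y|<\delta$. An agent with value $u_N\in[\ul,0)$ does at least as well
as by abstaining, so
\[
 v(u_N)^2\le|\ul|\,\big(G(0)-G(v(u_N))\big).
\]
In the limit, $(a-y)^2\le|\ul|(1-\Psi(y))$. By \eqref{eq:sign},
$a\le h(y)\le\xi$, and so $a=h(y)=\xi$.

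If $a>\delta$, such values $u_N$ exist by Lemma~\ref{lem:count} and the
boundedness of votes. If $a=\delta$, then $\delta\le\xi\le a$. In both
cases $a=\xi$.
\end{proof}

\subsection{Proof of Theorem 2}

Proposition~\ref{prop:effplus} and Lemma~\ref{lem:xi} show that
$EI\to0$, that $V\to\xi$ in probability, and that $Np\to\xi/\mu$. By
Proposition~\ref{prop:prop}, $Nv(u)-\xi u/\mu=u\,(Nq(u)-\xi/\mu)$ tends
to $0$ uniformly on $J$. By \eqref{eq:J}, the interval $J$ contains
$[\ul+\beta N^{-2},\ou]$ for a suitable $\beta$. \qed

\subsection{Proof of Theorem 3}

Since $(u_*,\ou]\subset J$, assertion (ii) is part of
Proposition~\ref{prop:prop}, and (iii) has just been proved. Since
$a_N\to\xi>\delta$, Lemma~\ref{lem:count} gives $u_*>\ul$. As $w$ is
the only maximizer of $h$, Lemma~\ref{lem:xi} shows that $|w|<\delta$
and that $v\to w-\xi<0$ uniformly off $J$. This proves (iv), and with
(iii) it proves (i).

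By \eqref{eq:limit}, it follows that $q\to\psi(w)/2>0$ uniformly off
$J$. Lemma~\ref{lem:count} now reads
\[
 \tfrac12\psi(w)\,NF(u_*)\sim p\sim\frac{\xi}{\mu N}.
\]
Since $F(u_*)\sim f(\ul)(u_*-\ul)$, this is (v). \qed

\section{Balanced Populations: Proof of Theorem 1}\label{sec:balanced}

Let $\mu=0$. By Proposition~\ref{prop:effzero}, we have $EI\to0$,
$EV=d=O(1)$ and $s_N\to\infty$. Since $V-EV=pT+R$ and $\|R\|_2=O(1)$,
we have $\var V\sim s_N^2$. Hence $|EV|=o(\sqrt{\var V})$.

Next, $S-pT=d+R-v(U_N)$ is bounded in $L^2$, so $S/s_N$ converges in
law to a standard normal variable. The limit law is continuous, so the
distribution functions converge uniformly, and
$\sup_xP\{|S+x|\le\delta\}\to0$. Thus $\|g\|_\infty\to0$. It follows
that $p\to0$ and, by \eqref{eq:ext}, that $J=[\ul,\ou]$ for large $N$.
Proposition~\ref{prop:prop} now shows that $v$ is $C^\infty$ and
strictly increasing, and that $v(u)/(pu)\to1$ uniformly in $u\neq0$.

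It remains to show that $p\sim p_N$. The summands $v(U_i)$ are bounded
by $O(p)$, and their variance is asymptotic to $\sigma^2p^2$. Let $Y$
be normal with the same mean and variance as $V$. By the Berry--Esseen
theorem (Appendix~\ref{app:BE}), the distribution functions of $V$ and
$Y$ differ by $O(N^{-1/2})$. Integrating by parts,
\[
 |E\psi(V)-E\psi(Y)|\le O(N^{-1/2})\int|\psi'|=o(p),
\]
because $p\sqrt N\to\infty$. The mean of $Y$ is bounded and its
variance is asymptotic to $s_N^2$, so its density is asymptotic to
$1/(\sqrt{2\pi}\,s_N)$ uniformly on $[-\delta,\delta]$. Since
$E\psi(V)=2p$ and $\int\psi=2$,
\[
 p\sim\frac1{\sqrt{2\pi}\,s_N}=\frac1{\sigma p\sqrt{2\pi N}} .
\]
Hence $p\sim p_N$. \qed

\section{Conclusion}

The proof of efficiency in
sections~\ref{sec:basic}--\ref{sec:efficiency} uses equilibrium only
through the first-order condition. It uses neither the density $f$ nor
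any derivative of $\psi$. So QV is asymptotically efficient for every
bounded value distribution with positive variance, discrete ones
included, even if $\Psi$ is only $C^1$. The remaining hypotheses serve
to describe the equilibria.

\appendix
\section{The Berry--Esseen Theorem}\label{app:BE}

The following classical result \cite[section XVI.5]{F} was used once,
to evaluate the constant $p_N$. If $Y_1,\dots,Y_N$ are i.i.d.\ with
mean $0$, variance $\tau^2>0$ and finite third absolute moment, and
$\Phi$ is the standard normal distribution function, then
\[
 \sup_x\Big|P\Big\{\sum_{i=1}^NY_i\le x\tau\sqrt N\Big\}-\Phi(x)\Big|
 \le\frac{3E|Y_1|^3}{\tau^3\sqrt N}.
\]

\end{document}
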